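\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Online Fair Division: Short Proofs for Approximate Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online fair division, each indivisible good must be given to one of $n$
agents before the next good is seen. Du and Sun recently showed how well
proportionality up to one good (PROP1) can be approximated when valuations are
additive, the adversary is adaptive, and nothing is known about the future.
After $m$ goods, a deterministic algorithm can guarantee the factor
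$\Omega(\frac{1}{\log(nm)})$, and none can guarantee more than
$\frac{4n\log\log m}{\log m}$ when $m$ is large.

We give short elementary proofs of both bounds, with better constants. The
algorithm is an auction with artificial money, and it is
$\frac{1}{1+\ln(m+1)}$-PROP1 for every $n$. The impossibility result comes from
an explicit adversary with one formula for each of two agents. As a separate
application, we refine the auction to close the gap between the two bounds: for
every fixed $n$, the optimal factor is $(1+o(1))\frac{n\ln\ln m}{\ln m}$.
\end{abstract}

\section{Introduction}

Fair division asks how to share resources among agents who value them
differently. In its online form, motivated by food banks~\cite{AAGW15}, the
resources appear one by one and each assignment is final. We consider the version
with the least information. There are $n\ge 2$ agents with nonnegative additive
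valuations. The algorithm learns the values of a good only when it arrives, is
never told the number $m$ of goods, and faces an adversary who sees all its past
decisions.

An allocation is proportional if every agent gets a $1/n$ share of her total
value. Proportionality up to one good (PROP1)~\cite{CFS17} lets her also count
one good that she did not get, and $\alpha$-PROP1 lowers the required share to
$\alpha/n$. Offline, PROP1 can always be achieved. Online, Choo et
al.~\cite{Choo26} showed that three greedy rules guarantee no positive $\alpha$,
and asked what deterministic algorithms can do.

The closest work is that of Du and Sun~\cite{DS26}, whose main result answers
this question in two parts. Their Theorem~3.4 gives a deterministic algorithm
whose factor after $m$ goods is at least $1/(4+\frac{16}{3}\ln(nm(m+1)))$. Their
Theorem~3.6 shows that, for large $m$, every deterministic algorithm can be
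driven down to $\frac{4n\log\log m}{\log m}$. Independently, Neoh and
Teh~\cite{NT26} ruled out every positive factor that does not depend on $m$.
These are the only earlier proofs of the two bounds, or of the qualitative
impossibility, that we know of.

\subsection{Our Contributions}

We reprove both parts of the result of Du and Sun from first principles. Their
further results, on predictions of the maximum item value, are not treated here.

\paragraph{The algorithm.}
Theorem~\ref{thm:alg} gives a deterministic rule that is
$\frac{1}{1+\ln(m+1)}$-PROP1 after any number $m$ of goods. This exceeds the
guarantee of~\cite{DS26} for all $n$ and $m$. The rule has no tuned constants and
uses only arithmetic and comparisons.

\paragraph{An impossibility result.}
Theorem~\ref{thm:adv} gives a single adversary that holds every algorithm to the
factor $(1+o(1))\frac{n\ln\ln m}{\ln m}$. The bound of~\cite{DS26} has $4$ in
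place of $1+o(1)$.

\paragraph{An asymptotically optimal algorithm.}
Du and Sun leave open the $\log\log m$ gap between their bounds for fixed $n$.
Theorem~\ref{thm:opt} closes it by matching our adversary, including the leading
constant. The two proofs above do not depend on this addition.

\subsection{Technical Overview}

\paragraph{Algorithms.}
Du and Sun use an exponential potential in each agent's deficit, divided by the
largest value she has seen. That potential moves whenever a new largest value
appears, and it can move upward. To pay for this they count such records, weight
the potential by a summable function of the count, add a reserve term, and pass
through an intermediate potential. A further estimate on a ratio of exponentials
handles the allocation itself.

We keep their principle that the recipient's decrease should cover the increases
of the others, but apply it to budgets that are never rescaled. An agent bids a
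fraction of her budget $w$, and the highest bid pays for the raises of the
losers. Budgets therefore stay between $1$ and $m+1$. The analysis follows the
product $U\ln w$, where $U$ is the value of the agent's best missed good. Since
$\ln w\ge0$, growth of $U$ only helps, and changes of scale need no treatment.

\paragraph{The counterexample.}
Both earlier constructions offer one agent geometrically increasing values while
a second agent misses goods of equal value, and we borrow this pattern. They also
track normalized scores under three transition rules and use extra phases to
steer those scores. Du and Sun locate the starting state through a supremum over
all continuations of the algorithm. Neoh and Teh reach it by a repeated descent.
We restart the geometric sequence at $1$ after each miss and tie the second
agent's values to her bundle. It then suffices to ask whether the first agent
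ever receives a long run of goods.

\subsection{Further Related Work}

\paragraph{Online fair division.}
Benad\`e et al.~\cite{BKPP18} used exponential potentials to control envy online.
Kahana et al.~\cite{KSH26} bound each agent's deficit by $O(\sqrt m)$ times her
best missed good for fixed $n$, and we normalize by the same quantity. Deficits
truncated at zero appear in the randomized algorithm of Cohen et
al.~\cite{CTW26} for oblivious adversaries. Biburger et al.~\cite{BMS26} use an
exponential potential and value classes for identical valuations with eligibility
constraints.

\paragraph{Bidding and multiplicative weights.}
Our auction is built from known ideas. Payments from the winner to the loser
define Richman games~\cite{LLPSU99}. Bidding a fraction of one's budget, so that
its logarithm records wins and losses, is a strategy of Avni et al.~\cite{AJZ21}
for such games. Babaioff et al.~\cite{BEF21} derive offline fair shares from a
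bidding game. The budgets can also be read as multiplicative
weights~\cite{AHK12}, kept away from zero as in the work of Herbster and
Warmuth~\cite{HW98}.

\section{Preliminaries}

The agents are $1,\dots,n$, with $n\ge2$. In round $t$ a good $g_t$ arrives, the
values $x_i^t=v_i(g_t)\ge0$ are revealed, and the algorithm gives $g_t$ to one
agent for good. Valuations are additive. The adversary chooses the values, and
the last round $m$, with knowledge of all earlier decisions.

\begin{definition}[$\alpha$-PROP1]
Let $\alpha\in[0,1]$. An allocation $(A_1,\dots,A_n)$ of a set $M$ of goods is
\emph{$\alpha$-PROP1} if each agent $i$ has $v_i(A_i)\ge v_i(M)/n$, or has
$v_i(A_i)+v_i(g)\ge\alpha\,v_i(M)/n$ for some $g\in M\setminus A_i$. The largest
such $\alpha$ is the \emph{PROP1 factor} of the allocation.
\end{definition}

We use the notation of~\cite{DS26}. After round $t$, agent $i$ has value $V_i^t$
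for all goods so far, $B_i^t$ for her bundle, and $U_i^t$ for the best good she
has missed, with $U_i^t=0$ if there is none. All three start at $0$ and never
decrease. An agent who has missed nothing has $B_i^t=V_i^t$. So the allocation
after round $t$ is $\alpha$-PROP1 exactly when
\begin{equation}\label{eq:prop1}
  B_i^t+U_i^t\ \ge\ \alpha\,V_i^t/n\qquad\text{for every agent } i.
\end{equation}
Throughout, we read $0/0$ as $0$.

\section{Without Additional Information}\label{sec:main}

\subsection{A Deterministic Algorithm}\label{sec:alg}

Each agent holds a budget of artificial money and bids a fraction of it. The
fraction compares the new good with the best one she has missed. The winner pays
her bid and gets a refund of at most $1$. Each loser collects $\frac{1}{n-1}$
times her own bid.

\begin{algorithm}[H]
\caption{Allocation by auction}\label{alg:auction}
\begin{algorithmic}[1]
\STATE Set $w_i^0=1$ for every agent $i$.
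\FOR{each arriving good $g_t$}
\STATE Every agent $i$ bids $z_i^tw_i^{t-1}$, where
       $z_i^t=x_i^t/\max\{x_i^t,U_i^{t-1}\}\in[0,1]$.
\STATE Give $g_t$ to a highest bidder $j$, breaking ties by index.
\STATE Set $w_j^t=(1-z_j^t)\,w_j^{t-1}+z_j^t$, and
       $w_i^t=\bigl(1+\frac{z_i^t}{n-1}\bigr)w_i^{t-1}$ for every $i\ne j$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:budget}
For every agent $i$ and round $t$, we have $1\le w_i^t\le t+1$.
\end{lemma}

\begin{proof}
A loser's budget does not fall, and the winner's new budget is an average of her
old one and $1$. So all budgets stay at least $1$. The $n-1$ losers together
collect at most the winning bid, so the total budget grows by at most the refund
$z_j^t\le1$. Hence the nonnegative numbers $w_i^t-1$ sum to at most $t$.
\end{proof}

\begin{theorem}\label{thm:alg}
For every $n\ge2$ and $m\ge1$, the allocation of Algorithm~\ref{alg:auction}
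after $m$ goods is $\frac{1}{1+\ln(m+1)}$-PROP1. In particular, it is
$\Omega(\frac{1}{\log(nm)})$-PROP1.
\end{theorem}

\begin{proof}
Fix an agent and drop her index. We follow $U^t\ln w^t$ through the rounds
$t\le m$, using $0\le\ln w^t\le\ln(m+1)$ from Lemma~\ref{lem:budget}.

If she misses $g_t$, then $U^t\ge U^{t-1}$ and $z^tU^t=x^t$. The inequality
$\ln(1+a)\ge\frac{a}{1+a}$ gives $\ln w^t\ge\ln w^{t-1}+z^t/n$. Hence
\[
  U^t\ln w^t\ \ge\ U^{t-1}\ln w^{t-1}+x^t/n .
\]
If she receives $g_t$, then $U^t=U^{t-1}$ and $z^tU^t\le x^t$. Concavity of the
logarithm gives $\ln w^t\ge(1-z^t)\ln w^{t-1}$. Hence
\[
  U^t\ln w^t\ \ge\ U^{t-1}\ln w^{t-1}-x^t\ln(m+1).
\]
Summing over the rounds, and using $U^0=0$, we get
\[
  \frac{V^m-B^m}{n}-B^m\ln(m+1)\ \le\ U^m\ln w^m\ \le\ U^m\ln(m+1).
\]
Thus $V^m/n\le(1+\ln(m+1))(B^m+U^m)$, and \eqref{eq:prop1} finishes the proof.
\end{proof}

\subsection{An Impossibility Result}\label{sec:adv}

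\begin{theorem}\label{thm:adv}
Let $n,R\ge2$ and $m\ge2R^{R+1}$ be integers. There is an adaptive adversary with
$m$ goods against which every algorithm ends with PROP1 factor below
$\frac{n}{R-1}$. Consequently, the adversary can force a factor of at most
$(1+o(1))\frac{n\ln\ln m}{\ln m}$, which is at most
$\frac{4n\log\log m}{\log m}$ for all sufficiently large $m$.
\end{theorem}

The algorithm will face a dilemma. A long run of goods for agent~1 is unfair to
agent~2. If all runs are short, agent~1 misses the best good of each one.

\begin{proof}
Let $s_t$ be the length of the current run of agent~1 before round $t$. That is,
$s_1=0$, and $s_{t+1}$ equals $s_t+1$ if she receives $g_t$ and $0$ otherwise.
The adversary sets
\[
  v_1(g_t)=R^{\,s_t},\qquad v_2(g_t)=1+R\,B_2^{t-1},
\]
and all other agents have value zero. If agent~1 ever receives $R$ goods in a
row, all remaining goods are made worthless to everyone.

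\emph{Case 1: agent 1 receives $R$ goods in a row.} The value of agent~2's bundle
does not change during or after this run. So she values each of these $R$ goods
at $h=1+RB_2^m$, and no other good at more than $h$. Hence $V_2^m\ge Rh$ and
\[
  B_2^m+U_2^m\ \le\ \frac hR+h\ \le\ \Bigl(\frac1R+\frac1{R^2}\Bigr)V_2^m .
\]

\emph{Case 2: this never happens.} Then all values of agent~1 lie in
$[1,R^{R-1}]$, so $U_1^m\le R^{R-1}$ and $V_1^m\ge m\ge2R^{R+1}$. Every good she
receives, except possibly $g_m$, is followed by a good that she values $R$ times
as much. So $B_1^m\le V_1^m/R+R^{R-1}$, and
\[
  B_1^m+U_1^m\ \le\ \frac{V_1^m}{R}+2R^{R-1}
  \ \le\ \Bigl(\frac1R+\frac1{R^2}\Bigr)V_1^m .
\]

Since $\frac1R+\frac1{R^2}<\frac1{R-1}$, the first claim follows from
\eqref{eq:prop1} in both cases. For the second, put $L=\ln m$, $\ell=\ln L$ and
$R=\lfloor L/\ell\rfloor$. For large $m$, we have $R\ge2$ and
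\[
  \ln(2R^{R+1})\ \le\ \ln2+\Bigl(\frac L\ell+1\Bigr)(\ell-\ln\ell)
  \ =\ L-\frac{L\ln\ell}{\ell}+O(\ell)\ \le\ L .
\]
So the first claim applies, and $\frac{n}{R-1}=(1+o(1))\frac{n\ell}{L}$.
\end{proof}

The proof covers every sequence of recipients. It therefore also applies to
algorithms that know $m$, and to every run of a randomized algorithm.

\section{An Asymptotically Optimal Algorithm}\label{sec:opt}

Section~\ref{sec:main} completes the proof of the two bounds of Du and Sun. We
now show that the adversary is asymptotically the best possible. In this section
$n$ is fixed, and the $o(1)$ and $O(\cdot)$ terms may depend on it.

\begin{theorem}\label{thm:opt}
For every $n\ge2$, there is a deterministic online algorithm, not told $m$, whose
PROP1 factor after $m$ goods is at least $(1-o(1))\frac{n\ln\ln m}{\ln m}$ as
$m\to\infty$.
\end{theorem}

To gain a factor of $\ln\ln m$, we make the logarithm of a loser's budget grow
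that much faster. An agent who wins a good that is small for her can afford to
pay for this. Agents for whom the good is large cannot afford to compensate one
another, so they take turns instead.

Define $\gamma_t\ge1$ and $\lambda_t$ by
\[
  \gamma_t^3e^{\gamma_t}=e+\ln t,\qquad \lambda_t=8n^2\gamma_te^{\gamma_t}.
\]
Both sequences increase, and $\gamma_t=(1+o(1))\ln\ln t$. Let
$H_i^t=\max_{s\le t}x_i^s$, with $H_i^0=0$, and note that
$H_i^t\le B_i^t+U_i^t$. In this section $z_i^t=x_i^t/H_i^t$. Call agent $i$
\emph{small} in round $t$ if $z_i^t\le1/\lambda_t$, and \emph{large} otherwise.
We omit the index $t$ when describing a single round.

\begin{algorithm}[H]
\caption{Allocation by auction with a queue}\label{alg:queue}
\begin{algorithmic}[1]
\STATE Set $w_i=1$ for every agent $i$, and place the agents in a queue.
\FOR{each arriving good}
\STATE A small agent bids $b_i=z_iw_i$, and a large agent bids
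       $b_i=w_i/(4n\gamma)$. Let $j$ be a highest bidder, breaking ties by index.
\IF{$j$ is small}
\STATE Give the good to $j$, and set
       $w_j\gets\max\{1,(1-\lambda z_j/2)w_j\}$.
\STATE Set $w_i\gets e^{\gamma z_i}w_i$ for every $i\ne j$.
\ELSE
\STATE Give the good to the first large agent in the queue, and move her to the
       back.
\STATE Set $w_i\gets\max\{1,w_i/2\}$ for every large $i$, and
       $w_i\gets e^{\gamma z_i}w_i$ for every small $i$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:budget2}
After round $t$ of Algorithm~\ref{alg:queue}, every budget satisfies
$1\le w_i^t\le t+1$.
\end{lemma}

\begin{proof}
The lower bound is clear, so it suffices to show that the total budget grows by
at most $1$ per round. A small agent has $\gamma z_i\le1$, so she gains at most
$2\gamma z_iw_i\le2\gamma b_j$. A large agent gains at most
$e^\gamma w_i\le4n\gamma e^\gamma b_j$.

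If $j$ is small, the others gain at most $4n^2\gamma e^\gamma b_j=\lambda
z_jw_j/2$ in total. If $j$ is large, only small agents gain, and their total is
at most $2n\gamma b_j=w_j/2$. In both cases this is the amount that $j$ pays
before her budget is rounded up to $1$, and the rounding adds at most $1$.
\end{proof}

\begin{lemma}\label{lem:weighted}
For every agent $i$ and every $m\ge1$,
\[
  \sum_{t\le m}\gamma_tx_i^t\ \le\ C_m\,(B_i^m+U_i^m),
  \quad\text{where}\quad
  C_m=\ln(m+1)+6n\gamma_m\lambda_m=(1+o(1))\ln m .
\]
\end{lemma}

\begin{proof}
The estimate of $C_m$ holds because
$\gamma_m\lambda_m=8n^2(e+\ln m)/\gamma_m$. Fix an agent and drop her index. Let
$Q$ be the set of rounds $t\le m$ in which both she and the highest bidder are
large. In a round of $Q$, the quantity $\ln w$ falls by at most $1$. When she is
small and the highest bidder, it falls by at most $\lambda z$, since
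$\ln(1-a/2)\ge-a$ on $[0,1]$. In all other rounds it rises by $\gamma z$. As
$z\le1\le\gamma\le\lambda$, we always have
\[
  \ln w^t-\ln w^{t-1}\ \ge\ \gamma_tz^t
  -2\lambda_tz^t\,\mathbf 1[\text{she receives }g_t]
  -2\gamma_t\,\mathbf 1[t\in Q].
\]
Multiply by $H^t$, use $H^t\ln w^{t-1}\ge H^{t-1}\ln w^{t-1}$, and sum. By
Lemma~\ref{lem:budget2},
\begin{equation}\label{eq:sum}
  \sum_{t\le m}\gamma_tx^t\ \le\
  H^m\ln(m+1)+2\lambda_mB^m+2\gamma_m\sum_{t\in Q}H^t .
\end{equation}

Whenever she misses the good in a round of $Q$, an agent ahead of her in the
queue moves behind her. She herself moves back only when she receives a good in a
round of $Q$. So she receives a good in at least one of any $n$ consecutive
members of $Q$. Cut $Q$ after each round in which she receives the good. Every
piece has at most $n$ rounds. If a piece ends with her receiving $g_r$, each of
its rounds has $H^t\le H^r\le\lambda_mx^r$, because she is large in round $r$. At
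most one piece does not end in this way. Hence
$\sum_{t\in Q}H^t\le n\lambda_mB^m+nH^m$. Substitute this into \eqref{eq:sum},
and bound both $B^m$ and $H^m$ by $B^m+U^m$. The lemma follows since
$2\lambda_m+2n\gamma_m\lambda_m+2n\gamma_m\le6n\gamma_m\lambda_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $m$ be large, and put $L=\ln m$, $\ell=\ln L$ and
$r=\lceil e^{L/\ell^2}\rceil\le m$. Then $\gamma_r=(1+o(1))\ell$ and
$C_r=O(L/\ell^2)$. Apply Lemma~\ref{lem:weighted} at times $r$ and $m$. For every
agent $i$, we obtain
\begin{align*}
  V_i^m\ &\le\ \sum_{t\le r}\gamma_tx_i^t
          +\frac1{\gamma_r}\sum_{r<t\le m}\gamma_tx_i^t\\
  &\le\ \Bigl(C_r+\frac{C_m}{\gamma_r}\Bigr)(B_i^m+U_i^m)
  \ =\ (1+o(1))\,\frac L\ell\,(B_i^m+U_i^m).
\end{align*}
The theorem now follows from \eqref{eq:prop1}.
\end{proof}

\section{Conclusion}

A budget auction and a two-case adversary suffice to prove both bounds of Du and
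Sun for online PROP1 without additional information. Adding a queue to the
auction shows that the optimal factor is $(1+o(1))\frac{n\ln\ln m}{\ln m}$ for
every fixed $n$. We have not determined the optimal factor when $n$ grows with
$m$. For instance, how many goods does an adversary need, as a function of $n$,
to force the factor below a given constant?

\end{document}
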